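\documentclass[onecolumn,12pt,journal,final]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\bH}{{\bf H}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bd}{{\bf d}}
\newcommand{\et}{{\bm\eta}}
\newcommand{\cQ}{{\cal Q}}

\begin{document}

\title{The Exact Storage-Latency Tradeoff of Cache-Aided MIMO Interference Networks with Many Receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Caches and multiple antennas both shorten content delivery, but in large networks their joint effect has been known only up to multiplicative gaps. This paper considers an interference network with $N_T$ transmitters of $M$ antennas, $N_R$ receivers of $N$ antennas, and a cache at every node. Each file may be coded arbitrarily before it is cached, and the delivery scheme is unrestricted. We prove that, as $N_R$ grows, the minimum \emph{normalized delivery time} (NDT) converges to $(1-\mu_R)/\min\{N,N_TM\theta\}$. Here $\mu_R$ is the normalized receiver cache size, and $\theta$ is an effective cache size, equal to $\mu_R$ when the transmitters can jointly hold the library. For finite $N_R$ our bounds differ by a factor of at most $(1+\sqrt{2/(N_R\theta)})^2$, whatever the numbers of transmitters and antennas. The main step is a converse that treats the transmissions for random demands as parity checks on the files and bounds the area under an entropy curve. It also shows that, on the shared link, no coding within files, linear or not, can raise the coded caching gain from $t+1$ to more than $(\sqrt t+\sqrt2)^2$. Two extensions to coding across files are given.
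\end{abstract}

\section{Introduction}
\subsection{Motivation}
A wireless network can store parts of a content library at its transmitters and receivers before any request is made. The stored data lowers the traffic, creates multicast opportunities, and helps to remove interference. The basic question is how fast the requests can be served for given cache sizes and antenna numbers.

Cao, Tao, Xu and Liu \cite{cao} posed this question for MIMO interference networks in which each file may be coded arbitrarily before it is cached. They determined the \emph{normalized delivery time} (NDT) of the $3\times3$ network within a factor of $3$. For general networks their bounds are not within any constant factor, and they left that case open.

The case matters because the gain of coded caching grows with the total cache size of the receivers. We determine the NDT, including its leading constant, when this total is large.

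\subsection{Related Works}
On a shared link with $K$ users, each caching a fraction $\mu$ of the library, Maddah-Ali and Niesen \cite{man} achieve the load $K(1-\mu)/(t+1)$ at integer $t=K\mu$. With at least $K$ files, this is optimal if the caches hold uncoded bits \cite{wan,yma1}. For coded placement the gap was reduced from $12$ to $4$ in \cite{ghasemi}, and then to $2.00884$ by Yu, Maddah-Ali and Avestimehr \cite{yma2}. For a large library, \cite{yma2} gives a factor of $2$, and exact results for $K\le5$ and for roughly the upper half of the memory range. For many users and small $\mu$ we know of no published bound that removes the factor of $2$, even if files are coded separately. This obstacle is inherited by the MIMO network, which behaves as a shared link when the receivers have enough antennas.

Interference networks with transmitter caches were introduced in \cite{mn_ic}, and the NDT in \cite{sengupta}. With single antennas and caches on both sides, Hachem, Niesen and Diggavi \cite{hachem} obtained a gap of $13.5$, provided that the transmitters can jointly hold the library. Xu, Tao and Liu \cite{xu} obtained a gap of $2$ for $N_T\ge N_R$. For $N_T<N_R$ their gap is $12$ under the same proviso, and it grows with $N_R$ without it. Another line of work uses one-shot linear delivery, for which the caching and multiplexing gains add \cite{multiserver,nader,lampiris}; see \cite{huang,naseri} for recent MIMO results. The MIMO broadcast channel with a fixed set of coded messages is treated in \cite{caotao}.

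\subsection{Our Contribution}
We use the model of \cite{cao}, with arbitrary numbers of nodes and antennas.

$\bullet$ \emph{An asymptotically tight converse}: Our principal result is a lower bound that holds for arbitrary coding within files and arbitrary delivery. Earlier converses combine the transmissions for several demands \cite{man,ghasemi,yma2}. We instead apply the scheme to many independent copies of the library, reveal the transmissions for random demands one at a time, and follow the remaining entropy. The summation is in the spirit of the area theorems of coding theory \cite{exit,maxwell}, although no result from that theory is needed.

$\bullet$ \emph{The exact tradeoff}: We match the converse with a scheme in which receivers cache a description of the interference they will see. The scheme draws on alignment along monomials \cite{cadambe,motahari}, in the form used for compound broadcast channels \cite{compound1,compound2}, and on the file splitting of \cite{decentralized}. The ratio of the two bounds tends to one as the total effective receiver cache size grows, uniformly in all other parameters.

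$\bullet$ \emph{Optimality of coded caching on the shared link}: The scheme of \cite{man} is optimal within a factor $1+O(t^{-1/2})$ among all schemes that code files separately. For a large library the same holds with arbitrary coding across files, provided that the transmission depends only on the requested files.

Notations: $[n]=\{1,\ldots,n\}$, and logarithms are to base $2$. For a set ${\cal I}$ we write $S_{\cal I}=(S_i)_{i\in{\cal I}}$. Entropy is denoted by $H(\cdot)$ and channel matrices by $\bH$.

\section{System Model and Performance Metrics}
There are $N_T$ transmitters with $M$ antennas each and $N_R$ receivers with $N$ antennas each. We abbreviate
\begin{equation}
K\triangleq N_R,\qquad A\triangleq N_TM.
\end{equation}
The library has $L\ge K$ independent files $W_1,\ldots,W_L$, each uniform on $[2^F]$.

In the placement phase, transmitter $i$ and receiver $j$ store
\begin{equation}\label{intra}
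U_i=\big(\phi_{i,\kappa}(W_\kappa)\big)_{\kappa\in[L]},\qquad
V_j=\big(\psi_{j,\kappa}(W_\kappa)\big)_{\kappa\in[L]},
\end{equation}
which occupy at most $\mu_TLF$ and $\mu_RLF$ bits, respectively. The functions in \eqref{intra} are arbitrary, and their output lengths may vary from file to file. They do not depend on the demands or on the channel. This is the \emph{intra-file coding} model of \cite{cao,sengupta,xu}.

In the delivery phase, receiver $j$ requests $W_{d_j}$. In slot $s\in[T]$ it observes
\begin{equation}
{\bf y}_j(s)=\bH_j\bx(s)+{\bf n}_j(s),
\end{equation}
where $\bx(s)\in\mathbb C^A$ stacks the inputs of all transmitters, $\bH_j\in\mathbb C^{N\times A}$, and the noise entries are independent standard complex Gaussian variables. The input of each transmitter has squared norm at most $P$ in every slot. The entries of $\bH=(\bH_1,\ldots,\bH_K)$ are drawn independently from a continuous distribution, stay fixed during the delivery, and are known to all nodes.

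The codeword of transmitter $i$ is any function of $(U_i,\bd,\bH)$, where $\bd=(d_1,\ldots,d_K)$. Receiver $j$ decodes from its observations and $(V_j,\bd,\bH)$. Let $P_e$ be the largest error probability over all demands and receivers.

\textbf{Definition 1 (cf.\ \cite{sengupta,cao}):} A family of schemes indexed by $(F,P)$ achieves the NDT $\tau$ if, for almost every $\bH$, we have $P_e\to0$ as $F\to\infty$ for all large $P$, and
\begin{equation}
\limsup_{P\to\infty}\ \limsup_{F\to\infty}\ \frac{\max_{\bd}T}{F/\log P}\le\tau .
\end{equation}
The infimum of the achievable values is $\tau^*(\mu_R,\mu_T)$.

Delivery is possible only if $\mu_R+N_T\mu_T\ge1$. We assume this, and we exclude the trivial case $\mu_R=1$. Define
\begin{equation}\label{theta}
\beta\triangleq\min\{1,N_T\mu_T\},\qquad
\theta\triangleq\frac{\mu_R-(1-\beta)}{\beta}\in[0,1),
\end{equation}
so that $\beta(1-\theta)=1-\mu_R$.

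\textbf{Remark 1:} The transmitters jointly hold at most a fraction $\beta$ of the library. Every receiver must spend $1-\beta$ of its cache on the rest, and $\theta$ measures what remains relative to $\beta$. We call $\theta$ the \emph{effective cache size}. It equals $\mu_R$ when $\mu_T\ge1/N_T$.

\section{Main Results}

\begin{theorem}[Upper Bound]\label{thm_upper}
For all $N_T$, $N_R$, $M$, $N$ and all cache sizes with $\theta>0$,
\begin{equation}
\tau^*\le\tau_u\triangleq\frac{1-\mu_R}{\min\{N,\ N_TM\theta\}} .
\end{equation}
\end{theorem}

\begin{theorem}[Lower Bound]\label{thm_lower}
For all $N_T$, $N_R$, $M$, $N$, all $L\ge N_R$ and all feasible cache sizes,
\begin{equation}
\tau^*\ge\tau_l\triangleq\frac{1-\mu_R}{\min\Big\{N,\ N_TM\big(\sqrt\theta+\sqrt{2/N_R}\,\big)^2\Big\}} .
\end{equation}
\end{theorem}

\begin{corollary}[Multiplicative Gap and Exact Tradeoff]\label{cor_gap}
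Let $\theta>0$. Then
\begin{equation}\label{gap}
\frac{\tau_u}{\tau_l}\le\left(1+\sqrt{\frac{2}{N_R\theta}}\right)^{2}.
\end{equation}
In particular, with all other parameters fixed and any $L\ge N_R$,
\begin{equation}\label{limit}
\lim_{N_R\to\infty}\tau^*(\mu_R,\mu_T)=\frac{1-\mu_R}{\min\{N,\ N_TM\theta\}} .
\end{equation}
If $N_TM\theta\ge N$, then $\tau^*=(1-\mu_R)/N$ for every $N_R$.
\end{corollary}

\textbf{Remark 2:} Put $t=N_R\theta$. By \eqref{gap}, the sum degrees of freedom $N_R(1-\mu_R)/\tau^*$ equal
\begin{equation}
\big(1+O(t^{-1/2})\big)\min\{N_RN,\ N_TM\,t\}\qquad(t\to\infty),
\end{equation}
with an absolute constant in the error term. Thus the multiplexing gain $N_TM$ and the caching gain $t$ multiply, with leading constant one, until the receive antennas are saturated. Also, \eqref{limit} does not depend on $\mu_T$ once $\mu_T\ge1/N_T$. Transmitter cooperation therefore has no first-order value when $t$ is large, in line with a conjecture in \cite{hachem}.

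\textbf{Example 1.} Take $N_T=3$, $M=N=1$, $\mu_T\ge1/3$ and $N_R\to\infty$. At $\mu_R=0.01$ the limit \eqref{limit} is $33$. The lower bound of \cite[Theorem 3]{cao} is $25/3$, and the large-library shared-link bound of \cite[Theorem 2]{yma2}, divided by the three transmit antennas, is $16.5$. At $\mu_R=1/3$ the limit is $2/3$, whereas the NDT of the scheme in \cite{hachem} tends to $10/9$.

\begin{corollary}[Shared Link]\label{cor_link}
Consider a server with $L\ge K$ files and a noiseless link to $K$ users. The caches have normalized size $\mu$ and are of the form \eqref{intra}. With $t=K\mu$, the worst-case load of every scheme, measured in files, satisfies
\begin{equation}
R\ge\frac{K(1-\mu)}{(\sqrt t+\sqrt2)^2}.
\end{equation}
For fixed $\mu>0$ the optimal load therefore tends to $(1-\mu)/\mu$ as $K\to\infty$.
\end{corollary}

\textbf{Remark 3:} The ratio $(\sqrt t+\sqrt2)^2/(t+1)$ is below $2$ for $t>8$. For small $t$ the earlier bounds can be better than ours, and for bounded $t$ we do not determine the exact NDT in general.

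Sections IV and V prove Theorem \ref{thm_upper}. Section VI, which can be read independently of them, proves Theorem \ref{thm_lower} and then derives the corollaries.

\section{Caching and Delivery Scheme}
If $N>A$, each receiver uses only $A$ antennas, which leaves $\tau_u$ unchanged. We therefore assume $N\le A$ in Sections IV and V and in Appendix A.

\subsection{Blocks and Shares}
Let $\et_1,\ldots,\et_K$ be $N\times A$ matrices of distinct formal variables, $\nu=KNA$ variables in all. They stand for the channel matrices, which are unknown during placement. Fix an integer $D\ge1$ and a power of two $q\ge2$.

A \emph{block} is a column vector $\bw=(w_1,\ldots,w_A)^T$ of polynomials in these variables. Each polynomial has degree less than $D$ in every variable and coefficients in $\{0,\ldots,q-1\}$. A block thus represents $B=AD^\nu\log q$ bits. The component $w_\ell$ is stored at the transmitter that owns antenna $\ell$, so each transmitter stores a fraction $1/N_T$ of the block.

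The \emph{share} of receiver $j$ is the vector of $N$ integer polynomials
\begin{equation}
{\bf s}_j(\bw)=\et_j\bw .
\end{equation}
Its entries have degree at most $D$ in every variable and coefficients in $\{0,\ldots,A(q-1)\}$. It can therefore be stored in $N(D+1)^\nu\lceil\log(Aq)\rceil$ bits. Given $\delta>0$, we choose $D$ and $q$ so large that
\begin{equation}\label{sharesize}
N(D+1)^\nu\lceil\log(Aq)\rceil<(1+\delta)\frac NA B .
\end{equation}
The first $N$ columns of $\et_j$ have a nonzero determinant. Hence a block is determined by one share together with its last $A-N$ components.

\subsection{Delivery to Receivers That Hold Shares}
Consider a set ${\cal J}$ of receivers, each of which wants the same number of uniformly distributed blocks. Assume that every $j\in{\cal J}$ holds its share of all blocks wanted by the \emph{other} members of ${\cal J}$. We distinguish two cases.

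\emph{Case 1}: No further side information is assumed. Put $A'=A$.

\emph{Case 2}: Each receiver also holds its share of the blocks it wants. Put $A'=A-N$.

\begin{lemma}\label{lem_delivery}
Let each receiver in ${\cal J}$ want $fF$ bits, and let $\zeta\in(0,1)$. For almost every $\bH$, all of them can be served with NDT at most
\begin{equation}
\frac{f}{(1-\zeta)N}\cdot\frac{A'}{A},
\end{equation}
whatever the size of ${\cal J}$.
\end{lemma}

\begin{IEEEproof}
To send a block to receiver $k$, the transmitters substitute $\bH_j$ for $\et_j$ for every $j\ne k$, and send a linear combination of the coefficients of the resulting polynomial in $\et_k$. Every other receiver in ${\cal J}$ can reproduce this interference from its share. Receiver $k$ is then left with an interference-free channel of $N$ degrees of freedom. Appendix A gives the full proof.
\end{IEEEproof}

\section{File Splitting Ratios and the Achievable NDT}
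Define
\begin{equation}
\theta'=\min\Big\{\theta,\frac NA\Big\},\qquad
\lambda=\frac{1-\mu_R}{1-\theta'},\qquad
\xi=\frac{A\theta'}{(1+\delta)N}\in(0,1).
\end{equation}
Since $\theta'\le\theta$, we have $\lambda\le\beta$.

A fraction $1-\lambda$ of each file is stored uncoded at all receivers. The rest of $W_\kappa$ is split into subfiles $W_{\kappa,{\cal S}}$, one for each ${\cal S}\subseteq[K]$, of length
\begin{equation}
\lambda\,\xi^{|{\cal S}|}(1-\xi)^{K-|{\cal S}|}F .
\end{equation}
Each subfile is cut into blocks, whose components are stored at the transmitters as above. Receiver $j$ stores its share of every block of $W_{\kappa,{\cal S}}$ with $j\in{\cal S}$.

Each transmitter uses a fraction $\lambda/N_T\le\mu_T$ of the library size. By \eqref{sharesize}, each receiver uses strictly less than
\begin{equation}
1-\lambda+\lambda\xi(1+\delta)\frac NA=1-\lambda(1-\theta')=\mu_R .
\end{equation}
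We round the subfile lengths down to multiples of $B$ and store the $O(1)$ leftover bits of each file at all receivers. The strict inequality leaves room for them when $F$ is large.

For each nonempty ${\cal J}\subseteq[K]$ we apply Lemma \ref{lem_delivery} twice. First, every $k\in{\cal J}$ receives $W_{d_k,{\cal J}\setminus\{k\}}$, which is Case 1. Second, every $k\in{\cal J}$ receives $W_{d_k,{\cal J}}$, which is Case 2. Each receiver then has all subfiles of its request. The total NDT is at most
\begin{align}
&\frac{\lambda}{(1-\zeta)N}\sum_{{\cal J}\ne\emptyset}\xi^{|{\cal J}|-1}(1-\xi)^{K-|{\cal J}|}\left[(1-\xi)+\xi\Big(1-\frac NA\Big)\right]\nonumber\\
&\qquad=\frac{\lambda(1-\xi N/A)}{(1-\zeta)N\xi}\Big(1-(1-\xi)^K\Big)
\le\frac{\lambda(1-\xi N/A)}{(1-\zeta)N\xi}.
\end{align}
As $\delta,\zeta\to0$, the right side tends to $\lambda(1-\theta')/(A\theta')=(1-\mu_R)/\min\{A\theta,N\}$. This proves Theorem \ref{thm_upper}.

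\section{Converse and Multiplicative Gap}
We first replace the channel inputs by discrete messages. We then prove an entropy inequality for a pool of sources and apply it to independent copies of the library.

\subsection{Discrete Messages}
Fix a family of schemes that achieves a finite NDT $\tau$, and fix an $\bH$ for which the conditions of Definition 1 hold. Let $\bar X_{\bd}$ be the array of all channel inputs under the demand $\bd$, with real and imaginary parts rounded down to integers. It is a function of $(U_1,\ldots,U_{N_T})$.

\begin{lemma}\label{lem_round}
There are numbers $R_0$ and $\epsilon_0\ge0$, depending on $(F,P)$, such that for all $\bd$ and $k$
\begin{equation}
H(\bar X_{\bd})\le R_0,\qquad H(W_{d_k}\mid\bar X_{\bd},V_k)\le\epsilon_0 .
\end{equation}
Along a suitable sequence of pairs $(F,P)$ they satisfy $\limsup R_0/F\le A\tau$ and $\epsilon_0/F\to0$. The lemma does not require \eqref{intra}.
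\end{lemma}

\emph{Proof}: See Appendix B.

\subsection{An Area Inequality}
Let $n\ge K$. An \emph{assignment} is an injective map $\sigma:[K]\to[n]$, under which user $k$ wants source $\sigma(k)$.

\begin{lemma}\label{lem_area}
Let $S=(S_1,\ldots,S_n)$ and $Z_1,\ldots,Z_K$ be random variables on finite alphabets. For each assignment $\sigma$ let $X_\sigma$ be a function of $S$. Suppose that, for all $i$, $k$ and $\sigma$,
\begin{equation}\label{hyp1}
H(S_i)\le h,\qquad H(X_\sigma)\le R,\qquad H(S_{\sigma(k)}\mid X_\sigma,Z_k)\le\epsilon,
\end{equation}
and that
\begin{equation}\label{hyp2}
\frac1{nK}\sum_{i=1}^n\sum_{k=1}^K H\big(S_i\mid Z_k,S_{[n]\setminus\{i\}}\big)\ge g .
\end{equation}
Let $p\in(0,1)$ and $\omega>0$ be such that $pn$ and $\omega pn$ are integers. Then
\begin{equation}\label{area}
\omega(g-\epsilon)-\frac{\omega^2}2\Big[R-(1-p)(g-\epsilon)\Big]\le\frac{h-g}{2(1-p)}+\frac{h}{pK}.
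\end{equation}
\end{lemma}

The idea is to hide $u$ sources, reveal the others, and then reveal messages $X_\sigma$ for random $\sigma$. If the source wanted by user $k$ is already revealed, then $Z_k$ predicts part of the new message. That part is about as large as the current uncertainty of one hidden source. Each message therefore uses up this much of the information that $Z_k$ has about the hidden sources, and the supply is limited. Summing over $u$ bounds the area under the curve of their joint uncertainty. The area can be small only if the curve falls quickly, which requires long messages.

\begin{IEEEproof}
\emph{Step 1: Symmetrization and notation.} Let $\pi$ be an independent, uniformly random permutation of $[n]$. Replace $S_i$ by $S_{\pi(i)}$ and $X_\sigma$ by $X_{\pi\circ\sigma}$, and condition every entropy below on $\pi$ without showing it. The hypotheses are preserved. Moreover, an entropy is now unchanged if one fixed permutation of $[n]$ is applied to all source indices and assignments in it. In particular, \eqref{hyp2} gives
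\begin{equation}\label{each}
\frac1K\sum_k H\big(S_i\mid Z_k,S_{[n]\setminus\{i\}}\big)\ge g\qquad\text{for every }i .
\end{equation}

Let $\sigma_1,\sigma_2,\ldots$ be independent uniform assignments, independent of everything else, and put $Y_e=(\sigma_e,X_{\sigma_e})$. The law of the $\sigma_e$ is invariant under permutations of $[n]$, so the symmetry extends to entropies that involve the $Y_e$. For $0\le u\le n$ and $m\ge0$ define
\begin{align}
\cQ_{u,m}&=(S_{u+1},\ldots,S_n,\ Y_1,\ldots,Y_m),\\
G(u,m)&=\frac1K\sum_kH(S\mid Z_k,\cQ_{u,m}),\\
C(u,m)&=\frac1K\sum_kI(S;Z_k\mid\cQ_{u,m}).
\end{align}
Note that $G(0,m)=0$. The chain rule and \eqref{each} give
\begin{equation}\label{start}
G(u,0)\ge ug,\qquad C(u,0)=H(S\mid\cQ_{u,0})-G(u,0)\le u(h-g).
\end{equation}
Put $u_0=pn$ and $m_0=\omega u_0$. Below, $\mathbb E_\sigma$ is the uniform average over assignments of a quantity computed with $\sigma$ fixed.

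\emph{Step 2: Each message uses up side information.} Fix $1\le u\le u_0$. The variable $Y_{m+1}$ is a function of $S$ and the independent assignment $\sigma_{m+1}$. Hence
\begin{equation}
C(u-1,m)-C(u-1,m+1)=\frac1K\sum_k\mathbb E_\sigma\, I(X_\sigma;Z_k\mid\cQ_{u-1,m}).
\end{equation}
For each $k$ we keep only the assignments with $\sigma(k)\ge u$. They have probability $(n-u+1)/n\ge1-p$. The indices $u,\ldots,n$ play the same role in $\cQ_{u-1,m}$, so by symmetry
\begin{equation}\label{drain}
\frac{C(u-1,m)-C(u-1,m+1)}{1-p}\ge\frac1K\sum_k\mathbb E_\sigma\big[I(X_\sigma;Z_k\mid\cQ_{u-1,m})\,\big|\,\sigma(k)=u\big].
\end{equation}
Let $\sigma(k)=u$. Since $\cQ_{u-1,m}=(S_u,\cQ_{u,m})$, we have
\begin{subequations}
\begin{align}
I(X_\sigma;Z_k\mid\cQ_{u-1,m})
&=I(X_\sigma;Z_k,S_u\mid\cQ_{u,m})-I(X_\sigma;S_u\mid\cQ_{u,m})\\
&\ge I(X_\sigma;S_u\mid Z_k,\cQ_{u,m})-I(X_\sigma;S_u\mid\cQ_{u,m})\\
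&\ge H(S_u\mid Z_k,\cQ_{u,m})-\epsilon-I(X_\sigma;S_u\mid\cQ_{u,m}),\label{decode}
\end{align}
\end{subequations}
where \eqref{decode} uses the last condition in \eqref{hyp1}. By the chain rule, the average over $k$ of the first term in \eqref{decode} is $G(u,m)-G(u-1,m)$. Denote the average of the last term by
\begin{equation}
\Delta(u,m)=\frac1K\sum_k\mathbb E_\sigma\big[I(X_\sigma;S_u\mid\cQ_{u,m})\,\big|\,\sigma(k)=u\big].
\end{equation}
Then \eqref{drain} and \eqref{decode} yield
\begin{equation}\label{local}
G(u,m)-G(u-1,m)\le\frac{C(u-1,m)-C(u-1,m+1)}{1-p}+\Delta(u,m)+\epsilon .
\end{equation}

\emph{Step 3: The terms $\Delta(u,m)$ have a small sum.} The $K$ events $\{\sigma(k)=u\}$ are disjoint, and each has probability $1/n$. Therefore
\begin{equation}
I(Y_{m+1};S_u\mid\cQ_{u,m})=\mathbb E_\sigma\, I(X_\sigma;S_u\mid\cQ_{u,m})\ge\frac Kn\Delta(u,m).
\end{equation}
By the chain rule the left sides sum over $m$ to at most $H(S_u)\le h$. Thus
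\begin{equation}\label{leak}
\sum_{m\ge0}\Delta(u,m)\le\frac{nh}K .
\end{equation}

\emph{Step 4: An upper bound on the area.} Sum \eqref{local} over $0\le m<m_0$. The terms in $C$ telescope, and $C\ge0$. With \eqref{start} and \eqref{leak} we obtain
\begin{equation}
\sum_{m<m_0}\big[G(u,m)-G(u-1,m)\big]\le\frac{(u-1)(h-g)}{1-p}+\frac{nh}K+m_0\epsilon .
\end{equation}
Now sum over $1\le u\le u_0$. The terms in $G$ telescope, and $h\ge g$, so
\begin{equation}\label{areaup}
\sum_{m<m_0}G(u_0,m)\le\frac{u_0^2(h-g)}{2(1-p)}+\frac{u_0nh}K+u_0m_0\epsilon .
\end{equation}

\emph{Step 5: A lower bound on the area.} We have
\begin{equation}\label{slope}
G(u_0,m)-G(u_0,m+1)=\frac1K\sum_k\mathbb E_\sigma\, H(X_\sigma\mid Z_k,\cQ_{u_0,m}).
\end{equation}
Every entropy on the right is at most $R$. With probability $1-p$ we have $\sigma(k)>u_0$, so that $S_{\sigma(k)}$ is part of $\cQ_{u_0,m}$. The entropy is then at most
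\begin{align}
H(X_\sigma\mid Z_k,S_{\sigma(k)})&=H(X_\sigma\mid Z_k)-I(X_\sigma;S_{\sigma(k)}\mid Z_k)\nonumber\\
&\le R-H(S_{\sigma(k)}\mid Z_k)+\epsilon .
\end{align}
By symmetry $H(S_i\mid Z_k)$ does not depend on $i$, and by \eqref{each} its average over $k$ is at least $g$. Hence \eqref{slope} is at most $\rho\triangleq R-(1-p)(g-\epsilon)$, and in particular $\rho\ge0$. With \eqref{start} this gives $G(u_0,m)\ge u_0g-m\rho$, and so
\begin{equation}\label{arealow}
\sum_{m<m_0}G(u_0,m)\ge u_0m_0g-\frac{m_0^2}2\rho .
\end{equation}
Comparing \eqref{areaup} with \eqref{arealow} and dividing by $u_0^2$ proves \eqref{area}.
\end{IEEEproof}

\subsection{Converse}
The bound $\tau\ge(1-\mu_R)/N$ is the cut-set bound of \cite{cao}, and it holds for any placement. Indeed, independence of the files gives $\sum_\kappa I(W_\kappa;V_1)\le\mu_RLF$, so some file has $H(W_\kappa\mid V_1)\ge(1-\mu_R)F$. Receiver $1$ may request that file, and it obtains at most $T(N\log P+O(1))$ bits from the channel. It remains to prove
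\begin{equation}\label{goal}
A\tau\ge\frac{1-\mu_R}{\big(\sqrt\theta+\sqrt{2/K}\big)^2}.
\end{equation}

\emph{The pool.} Fix rational numbers $p\in(0,1)$ and $\omega>0$, and choose $n\ge K$ such that $pn$ and $\omega pn$ are integers. Take $n$ independent copies ${\bf W}^{1},\ldots,{\bf W}^{n}$ of the whole library, and apply the placement to each copy. Let $S_i$ be the joint content of all transmitter caches for copy $i$. Let $V_k^{i}$ be the cache of receiver $k$ for copy $i$, and put $Z_k=(V_k^1,\ldots,V_k^n)$. Then
\begin{equation}
H(S_i)\le\min\{1,N_T\mu_T\}LF=\beta LF .
\end{equation}

\emph{The messages.} For $r\in[L]$ let $\bd^r$ be the demand with $d^r_k\equiv k+r\pmod L$. Its entries are distinct because $L\ge K$. Given an assignment $\sigma$, form a hybrid library as follows. For each $k$, file number $d_k^r$ is taken from copy $\sigma(k)$. Every other file is taken from copy $\sigma(1)$. The $L$ files of the hybrid library are independent and uniform, so Lemma \ref{lem_round} applies to it. Let $X_{\sigma,r}$ be the message $\bar X_{\bd^r}$ for this library, and let $X_\sigma=(X_{\sigma,r})_{r\in[L]}$.

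We now use \eqref{intra}. Since files are coded separately, the transmitter caches for a hybrid library are functions of $S$, and the cache of receiver $k$ is a function of $Z_k$. Thus $X_\sigma$ is a function of $S$, and $H(X_\sigma)\le LR_0$. As $r$ varies, $d_k^r$ runs through all of $[L]$. Lemma \ref{lem_round} therefore gives
\begin{equation}\label{whole}
H(S_{\sigma(k)}\mid X_\sigma,Z_k)\le H({\bf W}^{\sigma(k)}\mid X_\sigma,Z_k)\le L\epsilon_0 .
\end{equation}

\emph{The side information.} Given $i$ and $k$, apply \eqref{whole} to an assignment with $\sigma(k)=i$. As the copies are independent,
\begin{equation}
H({\bf W}^i\mid S_i,V_k^i)=H({\bf W}^i\mid S,Z_k)\le L\epsilon_0 .
\end{equation}
Consequently
\begin{align}
H(S_i\mid Z_k,S_{[n]\setminus\{i\}})=H(S_i\mid V_k^i)&\ge H({\bf W}^i\mid V_k^i)-L\epsilon_0\nonumber\\
&\ge(1-\mu_R)LF-L\epsilon_0 .
\end{align}

\emph{The bound.} Lemma \ref{lem_area} now applies with
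\begin{equation}
h=\beta LF,\qquad g=(1-\mu_R)LF-L\epsilon_0,\qquad R=LR_0,\qquad\epsilon=L\epsilon_0 .
\end{equation}
Divide \eqref{area} by $\beta LF$ and pass to the limit along the sequence of Lemma \ref{lem_round}. Since $(1-\mu_R)/\beta=1-\theta$, we get
\begin{equation}\label{final}
\omega(1-\theta)-\frac{\omega^2}2\left[\frac{A\tau}\beta-(1-p)(1-\theta)\right]\le\frac{c}2,
\qquad c\triangleq\frac\theta{1-p}+\frac2{pK}.
\end{equation}
By continuity, \eqref{final} holds for all real $p\in(0,1)$ and $\omega>0$. The choice $\omega=c/(1-\theta)$ gives
\begin{equation}
\frac{A\tau}\beta\ge(1-p)(1-\theta)+\frac{(1-\theta)^2}c
=\frac{1-\theta}c\Big[(1-p)c+1-\theta\Big]\ge\frac{1-\theta}c,
\end{equation}
because $(1-p)c\ge\theta$. Hence $A\tau\ge(1-\mu_R)/c$. The infimum of $c$ over $p$ is $(\sqrt\theta+\sqrt{2/K})^2$. This proves \eqref{goal} and Theorem \ref{thm_lower}.

\subsection{Multiplicative Gap}
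Let $c^*=(\sqrt\theta+\sqrt{2/K})^2\ge\theta$. Then
\begin{equation}
\frac{\tau_u}{\tau_l}=\frac{\min\{N,Ac^*\}}{\min\{N,A\theta\}}\le\frac{c^*}\theta=\left(1+\sqrt{\frac2{K\theta}}\right)^2,
\end{equation}
and the ratio is $1$ if $A\theta\ge N$. This proves Corollary \ref{cor_gap}.

On the shared link, let $\bar X_{\bd}$ be the transmitted message. By Fano's inequality, the two entropy bounds of Lemma \ref{lem_round} hold with $R_0=RF$ and $\epsilon_0=1+P_eF$. The proof of \eqref{goal} then applies with $\beta=1$, $\theta=\mu$ and $R$ in place of $A\tau$. This gives the bound in Corollary \ref{cor_link}. The limit follows because a load of at most $(1-\mu)/\mu$ is achievable for every $K$ \cite{decentralized}.

\section{Extension to Coding Across Files}
Lemma \ref{lem_area} assumes nothing about the form of the side information. This allows us to relax \eqref{intra} in two ways. Call a delivery scheme \emph{local} if, for each $\bd$ and $\bH$, the transmitted signals depend on the library only through the requested files. The scheme of Sections IV and V is local.

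\begin{theorem}[Coding Across Files]\label{thm_ext}
\leavevmode
\begin{enumerate}
\item Partition the library into at least $N_R$ groups of equal size, and let every cache code arbitrarily within each group. The minimum NDT still lies in $[\tau_l,\tau_u]$.
\item Let $\mu_T\ge1/N_T$. Let $\tau^*_{\rm loc}(L)$ be the minimum NDT when the caches are arbitrary functions of the whole library and the delivery is local. Then
\begin{equation}
\tau_l\le\liminf_{L\to\infty}\tau^*_{\rm loc}(L)\le\limsup_{L\to\infty}\tau^*_{\rm loc}(L)\le\tau_u .
\end{equation}
\end{enumerate}
Here $\tau_u=\infty$ if $\theta=0$. The bound of Corollary \ref{cor_link} extends in the same two ways.
\end{theorem}

\begin{IEEEproof}
The upper bounds follow from the scheme of Theorem \ref{thm_upper}.

For 1), let each group have $\ell$ files, and regard it as one file of $\ell F$ bits. A demand for groups is served by running the delivery $\ell$ times. This is a scheme of the form \eqref{intra} with the same cache sizes and the same NDT, so Theorem \ref{thm_lower} applies.

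For 2), the cut-set bound is unchanged. Fix $p$, $\omega$ and $n$ as in Section VI-C, and let $L\ge n$. For every set ${\cal B}$ of $n-1$ files, independence of the files gives
\begin{equation}
\sum_{i\notin{\cal B}}I(W_i;V_k\mid W_{\cal B})\le H(V_k)\le\mu_RLF .
\end{equation}
Averaging over ${\cal B}$ and $k$, we find a set ${\cal I}$ of $n$ files with
\begin{equation}
\frac1{nK}\sum_{i\in{\cal I}}\sum_kH(W_i\mid V_k,W_{{\cal I}\setminus\{i\}})\ge\left(1-\frac{\mu_RL}{L-n+1}\right)F\triangleq g .
\end{equation}
Take these files as the sources, put $Z_k=V_k$, and let $X_\sigma$ be the message $\bar X_{\bd}$ for the demand described by $\sigma$. Locality makes $X_\sigma$ a function of the sources. Lemma \ref{lem_area} applies with $h=F$, $R=R_0$ and $\epsilon=\epsilon_0$.

Pass to the limit of Lemma \ref{lem_round}, take the infimum over schemes, and let $L\to\infty$. This gives \eqref{final} with $\beta=1$, $\theta=\mu_R$ and $\tau=\liminf_L\tau^*_{\rm loc}(L)$. The rest of Section VI-C is unchanged. For the shared link, make the substitutions of Section VI-D.
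\end{IEEEproof}

Thus, for a large library that the transmitters can jointly hold and for large $N_R\mu_R$, a scheme can beat $\tau_u$ by a fixed factor only if it both codes across files and transmits information about files that nobody requested. We do not know whether such a scheme exists.

\section{Conclusion}
For MIMO interference networks with arbitrary coding within files, the minimum NDT equals $(1-\mu_R)/\min\{N,N_TM\theta\}$ up to a factor that tends to one with the total effective receiver cache size. The converse rests on a single entropy inequality, which also proves that coded caching is asymptotically optimal on the shared link in this model. Two questions remain open: the exact NDT when $N_R\theta$ is bounded, and the value of unrestricted coding across files combined with nonlocal delivery.

\section*{Appendix A: Proof of Lemma \ref{lem_delivery}}
If $A'=0$, each receiver recovers its blocks from its own shares and nothing is sent. Assume $A'>0$.

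With probability one the entries of $\bH$ are algebraically independent over $\mathbb Q$, since each entry need only avoid a countable set determined by the preceding ones. Fix such an $\bH$. The constants in $O(\cdot)$ below may depend on $\bH$, $D$, $q$ and the network size, but not on $P$. In each slot, every receiver in ${\cal J}$ is sent
\begin{equation}\label{blocks}
b=\left\lfloor\frac{(1-\zeta)N\log P}{A'D^\nu\log q}\right\rfloor
\end{equation}
blocks.

\emph{(1) Transmission.} Let $\bw^1,\ldots,\bw^b$ be the blocks for receiver $k$. Write $\et_{-k}=(\et_j)_{j\ne k}$, and define $\bH_{-k}$ likewise. Expand each block in the monomials $\et_k^\alpha$ in the entries of $\et_k$, and evaluate the coefficients:
\begin{equation}
\bw^i=\sum_\alpha\et_k^\alpha\,\bw^i_\alpha(\et_{-k}),\qquad
\bv_{i\alpha}=\bw^i_\alpha(\bH_{-k})\in\mathbb C^A .
\end{equation}
The vectors $\bv_{i\alpha}$ lie in a finite set that does not depend on $P$. By algebraic independence, they determine the blocks. The network sends $\bx=\sum_{k\in{\cal J}}\bx^{(k)}$, where
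\begin{equation}
\bx^{(k)}=\gamma\sum_{i,\alpha}c_{i\alpha}\bv_{i\alpha},\qquad\gamma=\frac{\sqrt P}{C_0b}.
\end{equation}
The coefficients $c_{i\alpha}$ lie in the complex unit disc. They are chosen below for each $k$ and are known to all nodes. A large enough constant $C_0$ ensures the power constraint. Coordinate $\ell$ of $\bx$ uses only the $\ell$-th components of the blocks, so each transmitter can form its input.

\emph{(2) Interference cancellation.} Let $j\in{\cal J}\setminus\{k\}$. The coefficient of $\et_k^\alpha$ in the share $\et_j\bw^i$ is $\et_j\bw^i_\alpha(\et_{-k})$, and its value at $\bH_{-k}$ is $\bH_j\bv_{i\alpha}$. Receiver $j$ can therefore compute $\bH_j\bx^{(k)}$ and subtract it exactly. After all such subtractions, receiver $k$ has
\begin{equation}\label{clean}
\gamma\sum_{i,\alpha}c_{i\alpha}\bH_k\bv_{i\alpha}+{\bf n}_k .
\end{equation}
Its \emph{candidates} are all $b$-tuples of blocks in Case 1, and those that agree with its shares in Case 2. In either case there are at most $q^{A'D^\nu b}\le P^{(1-\zeta)N}$ candidates.

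\emph{(3) Counting candidates by rank.} Fix the true tuple. For a wrong candidate with vectors $\bv'_{i\alpha}$, let ${\cal V}\ne\{0\}$ be the span of the differences $\bv_{i\alpha}-\bv'_{i\alpha}$. Let the columns of ${\bf E}$ be a basis of ${\cal V}$ chosen among these differences.

The matrix $\et_k{\bf E}$ has rank $r\triangleq\min\{N,\dim{\cal V}\}$. Its minors are polynomials in $\et_k$ over $\mathbb Q(\bH_{-k})$, and the entries of $\bH_k$ are algebraically independent over this field. Hence $\bH_k{\bf E}$ also has rank $r$. We call $r$ the rank of the candidate, and we claim that
\begin{equation}\label{count}
\#\{\text{candidates of rank }r\}=O\big(P^{(1-\zeta)r}\big),\qquad r\in[N].
\end{equation}
For $r=N$ this follows from the total count. Let $r<N$, so that $\dim{\cal V}=r$.

In Case 1, the differences lie in a fixed finite set, so there are $O(1)$ possible spaces ${\cal V}$. For each of them, some $r$ coordinates determine a vector of ${\cal V}$. The candidate is therefore determined by ${\cal V}$ and by the corresponding $r$ components of its blocks. The count is $O(q^{rD^\nu b})=O(P^{(1-\zeta)rN/A})$, which suffices because $N\le A$.

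In Case 2, no such candidate exists. Indeed, write $\sum_\alpha\et_k^\alpha(\bv_{i\alpha}-\bv'_{i\alpha})={\bf E}\,{\bf f}_i(\et_k)$ for a polynomial vector ${\bf f}_i$. Equality of the shares, evaluated at $\bH_{-k}$, gives $\et_k{\bf E}\,{\bf f}_i=0$. Since $\et_k{\bf E}$ has full column rank, ${\bf f}_i=0$ for every $i$. This contradicts ${\cal V}\ne\{0\}$.

\emph{(4) Decoding in one slot.} Draw the $c_{i\alpha}$ independently and uniformly from the unit disc. For a candidate of rank $r$, select $r$ linearly independent vectors $\bH_k(\bv_{i\alpha}-\bv'_{i\alpha})$, and condition on the coefficients of all the others. The selected vectors come from a fixed finite set, so the smallest singular value of the matrix they form is bounded below by a positive constant. Thus, for every $a>0$,
\begin{equation}
\mathbb P\Big\{\Big\|\sum_{i,\alpha}c_{i\alpha}\bH_k(\bv_{i\alpha}-\bv'_{i\alpha})\Big\|\le a\Big\}=O(a^{2r}).
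\end{equation}
Take $a=P^{\zeta/4}/\gamma$. By \eqref{count}, the probability that the noiseless signal of some wrong candidate lies within $P^{\zeta/4}$ of the true one is at most
\begin{equation}
\sum_{r=1}^NO\Big(P^{(1-\zeta)r}\,b^{2r}P^{(\zeta/2-1)r}\Big)=O\big(b^{2N}P^{-\zeta/2}\big)\to0 .
\end{equation}
Also $\mathbb P\{\|{\bf n}_k\|\ge P^{\zeta/4}/2\}\to0$. Averaging over the true tuple, we can fix the $c_{i\alpha}$ so that nearest-candidate decoding of \eqref{clean} has error probability $e(P)\to0$. This argument concerns one receiver at a time, so it does not require the requests to be distinct.

\emph{(5) Removing the residual errors.} Use the same coefficients in all slots. Fix a receiver and an antenna $\ell$, and regard the $\ell$-th components of that receiver's $b$ blocks in a slot as one symbol. The pairs formed by the symbol and its estimate are independent and identically distributed across slots. By Fano's inequality, the entropy of the symbol given its estimate is at most $1+e(P)N\log P=o(\log P)$.

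By the Slepian--Wolf theorem \cite{sw}, an i.i.d.\ source can be conveyed to a decoder with side information at any rate above its conditional entropy. The transmitter that owns antenna $\ell$ therefore needs to send only $o(\log P)$ further bits per slot to make the error probability vanish as $F\to\infty$. We send these bits, and the blocks of a last incomplete slot, by time division with point-to-point codes of rate $\log P-O(1)$. This lengthens the delivery by a factor $1+o(1)$ as $P\to\infty$.

By \eqref{blocks}, each slot carries $bB=(1-o(1))(1-\zeta)N(A/A')\log P$ bits to each receiver. The lemma follows.

\section*{Appendix B: Proof of Lemma \ref{lem_round}}
Pad all codewords with zeros to the largest block length $T$. Every input has magnitude at most $\sqrt P$, so we may take
\begin{equation}
R_0=2AT\log(2\sqrt P+2).
\end{equation}
Let $\bar\bx(s)$ be the rounded input in slot $s$. Each entry of ${\bf y}_k(s)-\bH_k\bar\bx(s)$ has second moment at most $1+2A\|\bH_k\|^2$. Given the library, the only randomness in ${\bf y}_k$ is the noise. Since the Gaussian law maximizes differential entropy for a given second moment,
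\begin{equation}
I(W_{[L]};{\bf y}_k\mid\bar X_{\bd},V_k)\le C_1T,\qquad
C_1=N\max_k\log\big(1+2A\|\bH_k\|^2\big).
\end{equation}
Together with Fano's inequality, this gives
\begin{align}
H(W_{d_k}\mid\bar X_{\bd},V_k)&\le H(W_{d_k}\mid{\bf y}_k,V_k)+I(W_{[L]};{\bf y}_k\mid\bar X_{\bd},V_k)\nonumber\\
&\le1+P_eF+C_1T\triangleq\epsilon_0 .
\end{align}
By Definition 1 there is a sequence with $F,P\to\infty$ along which $P_e\to0$ and $T\le(\tau+o(1))F/\log P$. Along it, $\limsup R_0/F\le A\tau$ and $\epsilon_0/F\to0$.

\begin{thebibliography}{99}

\bibitem{cao}
Y.~Cao, M.~Tao, F.~Xu, and K.~Liu, ``Fundamental storage-latency tradeoff in cache-aided MIMO interference networks,'' \emph{IEEE Trans. Wireless Commun.}, 2017, arXiv:1609.01826.

\bibitem{man}
M.~A. Maddah-Ali and U.~Niesen, ``Fundamental limits of caching,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, 2014.

\bibitem{wan}
K.~Wan, D.~Tuninetti, and P.~Piantanida, ``On the optimality of uncoded cache placement,'' in \emph{Proc. IEEE ITW}, 2016, arXiv:1511.02256.

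\bibitem{yma1}
Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``The exact rate-memory tradeoff for caching with uncoded prefetching,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~2, 2018.

\bibitem{ghasemi}
H.~Ghasemi and A.~Ramamoorthy, ``Improved lower bounds for coded caching,'' \emph{IEEE Trans. Inf. Theory}, 2017, arXiv:1501.06003.

\bibitem{yma2}
Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``Characterizing the rate-memory tradeoff in cache networks within a factor of 2,'' \emph{IEEE Trans. Inf. Theory}, 2019, arXiv:1702.04563.

\bibitem{mn_ic}
M.~A. Maddah-Ali and U.~Niesen, ``Cache-aided interference channels,'' in \emph{Proc. IEEE ISIT}, 2015, arXiv:1510.06121.

\bibitem{sengupta}
A.~Sengupta, R.~Tandon, and O.~Simeone, ``Cache aided wireless networks: Tradeoffs between storage and latency,'' in \emph{Proc. CISS}, 2016.

\bibitem{hachem}
J.~Hachem, U.~Niesen, and S.~Diggavi, ``Degrees of freedom of cache-aided wireless interference networks,'' \emph{IEEE Trans. Inf. Theory}, 2018, arXiv:1606.03175.

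\bibitem{xu}
F.~Xu, M.~Tao, and K.~Liu, ``Fundamental tradeoff between storage and latency in cache-aided wireless interference networks,'' \emph{IEEE Trans. Inf. Theory}, 2017, arXiv:1605.00203.

\bibitem{multiserver}
S.~P. Shariatpanahi, S.~A. Motahari, and B.~H. Khalaj, ``Multi-server coded caching,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~12, 2016.

\bibitem{nader}
N.~Naderializadeh, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``Fundamental limits of cache-aided interference management,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~5, 2017.

\bibitem{lampiris}
E.~Lampiris, A.~Bazco-Nogueras, and P.~Elia, ``Resolving the feedback bottleneck of multi-antenna coded caching,'' \emph{IEEE Trans. Inf. Theory}, 2022, arXiv:1811.03935.

\bibitem{huang}
Y.~Huang, K.~Wan, M.~Cheng, J.~Wang, and G.~Caire, ``Placement delivery array for cache-aided MIMO systems,'' arXiv:2601.10422, 2026.

\bibitem{naseri}
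M.~NaseriTehrani, M.~Salehi, and A.~T\"olli, ``Cache-aided asymmetric MIMO communications: Achievable DoF analysis,'' arXiv:2603.18240, 2026.

\bibitem{caotao}
Y.~Cao and M.~Tao, ``Treating content delivery in multi-antenna coded caching as general message sets transmission: A DoF region perspective,'' \emph{IEEE Trans. Wireless Commun.}, 2019, arXiv:1807.01432.

\bibitem{exit}
A.~Ashikhmin, G.~Kramer, and S.~ten Brink, ``Extrinsic information transfer functions: Model and erasure channel properties,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~11, 2004.

\bibitem{maxwell}
C.~M\'easson, A.~Montanari, and R.~Urbanke, ``Maxwell construction: The hidden bridge between iterative and maximum a posteriori decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~12, 2008.

\bibitem{cadambe}
V.~R. Cadambe and S.~A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~8, 2008.

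\bibitem{motahari}
A.~S. Motahari, S.~Oveis-Gharan, M.~A. Maddah-Ali, and A.~K. Khandani, ``Real interference alignment: Exploiting the potential of single antenna systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~8, 2014.

\bibitem{compound1}
M.~A. Maddah-Ali, ``On the degrees of freedom of the compound MISO broadcast channels with finite states,'' in \emph{Proc. IEEE ISIT}, 2010.

\bibitem{compound2}
T.~Gou, S.~A. Jafar, and C.~Wang, ``On the degrees of freedom of finite state compound wireless networks,'' \emph{IEEE Trans. Inf. Theory}, 2011, arXiv:0909.4177.

\bibitem{decentralized}
M.~A. Maddah-Ali and U.~Niesen, ``Decentralized coded caching attains order-optimal memory-rate tradeoff,'' \emph{IEEE/ACM Trans. Netw.}, vol.~23, no.~4, 2015.

\bibitem{sw}
D.~Slepian and J.~K. Wolf, ``Noiseless coding of correlated information sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, no.~4, 1973.

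\end{thebibliography}

\end{document}
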